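\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent\emph{Proof.} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Po}{\operatorname{Po}}

\begin{document}

\title{Exact band-center transmission through weakly diluted quantum percolation clusters in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the transmission $T$ of a quantum particle through an $L\times L$ square lattice whose sites are removed with probability $q=1-p$. Numerical work has suggested that large clusters are totally reflecting, with a possible exception at the middle of the band at very low dilution. We solve this regime exactly. For leads at opposite corners, $L\to\infty$ and $qL\to c$, we prove that $T=1$ with limiting probability $F(c)=(3z-z^3)/2$ and that $T=0$ otherwise. Here $z$ is the smallest positive root of $z=e^{-c(1-z^2)}$. Full transmission thus ends sharply at $qL=1/2$, and $F(c)\simeq\frac32e^{-c}$ for large $c$. We also prove two bounds for every fixed $0<p<1$. At the middle of the band, the mean transmission from a point contact is square summable over the position of the second contact, uniformly in $L$. With busbar connections, the mean transmission is $O(L^{-1/2})$ uniformly in the energy.
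\end{abstract}

\maketitle

\section{INTRODUCTION}

A classical particle can cross a diluted lattice as soon as the occupied sites connect its two sides. For a quantum particle the amplitudes of different paths interfere, and a connection does not guarantee transmission. The simplest setting for this effect is quantum percolation \cite{degennes,kirkpatrick}. Each site is independently occupied with probability $p$ or vacant with probability $q=1-p$, and
\begin{equation}
H=\sum_{\langle xy\rangle}\bigl(|x\rangle\langle y|+|y\rangle\langle x|\bigr),
\end{equation}
where the sum runs over occupied nearest neighbors.

One-parameter scaling \cite{abrahams} predicts that such a system does not conduct in two dimensions. Cuansing and Nakanishi \cite{cuansing} computed the transmission on square lattices up to $30\times30$, with point contacts at opposite corners and with busbars. Their extrapolations gave total reflection, with two possible exceptions at very low dilution: resonance energies of the ordered lattice, and the middle of the band, $E=0$. At $E=0$ and $p=0.99$ they found $T\approx1$, almost independently of size.

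Later calculations on larger lattices were interpreted as showing a delocalized phase down to $E=0.001$ \cite{islam,dillon}, whereas Ref.~\cite{travenec} found localization even near the band center. Chiappe {\it et al.} \cite{chiappe} had observed numerically that single-channel transmission at $E=0$ is zero or one in $L\times L$ cavities with $L$ vacancies, and had related this to classical trajectories. The zero modes of diluted lattices have been studied through maximum matchings \cite{bhola}. On the rigorous side, recent preprints treat the two-dimensional Anderson model with uniformly distributed potentials \cite{openai} and quantum percolation on trees \cite{becker}. To our knowledge, the dependence of the band-center transmission on size and dilution has so far been known only from fits.

In this paper we determine that dependence in the limit of low dilution. The mean transmission between opposite corners converges to
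\begin{equation}
F(c)=\frac{3z-z^3}{2},\qquad z=e^{-c(1-z^2)},\qquad c=\lim qL,
\label{eq:F}
\end{equation}
where $z$ is the smallest positive root (Theorem~\ref{th:main}). We also obtain bounds at every fixed dilution for both types of connection (Theorems~\ref{th:sum} and \ref{th:bus}).

Some of our tools have earlier sources. Lemma~\ref{le:T} is a form of the selection rules for molecular conduction \cite{fowler}. The zero modes of the ordered lattice are described in Ref.~\cite{tomei}. Frozen variables, and the idea that random constraints destroy short linear relations, come from the theory of sparse random matrices \cite{rank}, where a fair choice between two phases also occurs \cite{parity}. The use of Bessel's inequality in Theorem~\ref{th:sum} is standard for monotone Boolean functions \cite{odonnell}.

\section{ATTACHING THE LEADS AND RELATING THE TRANSMISSION TO ZERO MODES}

Let $\Lambda=\{1,\dots,L\}^2$, with $L\ge3$ and $0<p<1$. Following Refs.~\cite{daboul,cuansing}, we attach two semi-infinite chains and write
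\begin{equation}
\psi_{-(n+1)}=e^{-ink}+re^{ink},\qquad \psi_{+(n+1)}=te^{ink},\qquad E=2\cos k,
\end{equation}
for $n\ge0$ and $0<k<\pi$. Then $T=|t|^2=1-|r|^2$. A busbar joins the end of a chain to every occupied site on one side of $\Lambda$. Point contacts join the two chains to distinct sites $x$ and $y$, which we keep occupied. We write $T_{xy}$ for their transmission at $E=0$, where the Schr\"odinger equation becomes
\begin{equation}
H\psi=-(1+r)\delta_x-t\,\delta_y,\qquad \psi_x=i(1-r),\qquad \psi_y=-it.
\label{eq:scat}
\end{equation}

Let $A$ and $B$ be the sublattices with $x_1+x_2$ even and odd, and let $V_A$ and $V_B$ be their vacancies. The substitution $\phi(x)=(-1)^{x_1}\psi_x$ turns the sum over neighbors, up to a sign, into the symmetric operator
\begin{equation}
\Box\phi(x)=\phi(x_1+1,x_2)+\phi(x_1-1,x_2)-\phi(x_1,x_2+1)-\phi(x_1,x_2-1),
\end{equation}
with $\phi=0$ outside $\Lambda$. A \emph{source} of $\phi$ is a site of $\Lambda$ where $\Box\phi\ne0$. An \emph{$A$ mode} is a function on $A$ that vanishes on $V_A$ and has all its sources in $V_B$, and $B$ modes are defined likewise. Up to the substitution, these span the kernel of $H$.

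A site is \emph{free} if, once it is made occupied, some mode is nonzero there. Otherwise it is \emph{frozen}. This status does not depend on the occupation of the site itself. A site $y\neq x$ is \emph{pivotal} for $x$ if changing the occupation of $y$ changes the status of $x$. We denote the probability of this by $\pi(x,y)$, and put $\pi(x,x)=0$.

The $B$ modes are the linear dependencies among the equations $\Box\phi(y)=0$ that define the $A$ modes. A site $y\in B$ is therefore frozen exactly when its equation does not follow from the others. The same holds with $A$ and $B$ exchanged, so
\begin{equation}
y\text{ is frozen}\iff\text{with $y$ vacant, some mode has a source at $y$.}
\label{eq:dual}
\end{equation}

\begin{lemma}\label{le:T}
(a) If $T_{xy}\ne0$, then $y$ is pivotal for $x$. If in addition $x,y\in A$, then $x$ is free, and with $x$ and $y$ vacant some $B$ mode has sources at both.

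(b) If $x,y\in A$, the site $x$ is free, and $\phi(x)=\phi(y)$ for all $A$ modes, then $T_{xy}=1$.
\end{lemma}

\begin{proof}
Take $x\in A$ and split $\psi=\psi^A+\psi^B$ in Eq.~(\ref{eq:scat}). If $t\ne0$, then $1\pm r\ne0$.

Suppose $y\in B$. Then $H\psi^B=-(1+r)\delta_x$, so $x$ is frozen. When $y$ is vacated, $\psi^A$ becomes a zero mode and $x$ is free.

Suppose $y\in A$. Then $\psi^A$ is a zero mode, so $x$ is free. Every zero mode $\chi$ satisfies $(1+r)\chi_x+t\chi_y=0$, so vacating $y$ freezes $x$. The required $B$ mode is given by $\psi^B$.

In (b) there is a fixed sign $\zeta$ with $\chi_y=\zeta\chi_x$ for all zero modes. A mode with $\chi_x\neq0$ gives $1+r=-\zeta t$, and the mode $\psi^A$ gives $1-r=-\zeta t$. Hence $r=0$.
\end{proof}

We now use the geometry of the square. Put $u=x_1+x_2$ and $v=x_1-x_2$. Consider a rectangle in these coordinates whose corners lie in $\Lambda$ on one sublattice. For a function on that sublattice, telescoping gives
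\begin{equation}
\phi(u_2,v_2)-\phi(u_1,v_2)-\phi(u_2,v_1)+\phi(u_1,v_1)=\sum_{y\ \rm inside}\Box\phi(y).
\label{eq:rect}
\end{equation}

With $N=L+1$, give each site the two \emph{labels}
\begin{equation}
d=|v|,\qquad s=\min(u,2N-u),\qquad 0\le d<s\le N.
\end{equation}
They name the two diagonal billiard orbits through the site. We regard labels as vertices, and each site as an edge joining its two labels. Then $V_A$ and $V_B$ are independent random multigraphs on the even and odd labels.

A site is specified by its labels and the signs of $v$ and $u-N$. Two labels of equal parity are thus joined by four sites, and this number is halved for each label equal to $0$ or $N$. Every label belongs to at most $2L$ sites. The corners $a=(1,1)$ and $b=(L,L)$ both join $0$ to $2$. We call the labels $0,2,N$ \emph{special} and the others \emph{ordinary}.

For a function $f$ of the labels, let $\partial f=f(s)-f(d)$. This is a function of $u$ plus a function of $v$, and it vanishes just outside $\Lambda$, where $s=d$. Hence $\Box\partial f=0$. These functions form a space of dimension $L$. They exhaust $\ker\Box$, because a solution is determined by its first column.

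The range of $\Box$ is the orthogonal complement of its kernel, which is the space of divergence-free flows on the label graph. Let $\rk S$ be the number of edges in a spanning forest of $S$, and let $\nu$ be the dimension of the source-free functions on $A$. For $S\subset B$ we obtain
\begin{equation}
\dim\{\phi\text{ on }A\text{ with all sources in }S\}=\nu+|S|-\rk S.
\label{eq:dim}
\end{equation}

\section{ANALYTICAL RESULTS}

\subsection{Bounds at fixed dilution}

\begin{theorem}\label{th:sum}
For every $L$ and every site $x$,
\begin{equation}
\sum_{y\ne x}\langle T_{xy}\rangle^2\le\sum_{y\ne x}P(T_{xy}\ne0)^2\le\sum_y\pi(x,y)^2\le\frac1{4pq}.
\label{eq:sum}
\end{equation}
\end{theorem}

\begin{proof}
The first two inequalities follow from $T\le1$ and Lemma~\ref{le:T}. Take $x\in A$. Vacating an $A$ site shrinks the space of $A$ modes, and vacating a $B$ site enlarges it. The indicator that $x$ is free is therefore monotone in each occupation variable. Its covariance with the variable at $y$ is $\pm pq\,\pi(x,y)$, and its variance is at most $1/4$. Bessel's inequality for the independent occupation variables gives the last bound.
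\end{proof}

Only bipartiteness was used, so Eq.~(\ref{eq:sum}) holds in every dimension. However large the cluster, at most $1/(4pq\epsilon^2)$ output sites have $\langle T_{xy}\rangle\ge\epsilon$.

\begin{theorem}\label{th:bus}
With busbar connections, $\langle T\rangle\le C(pq^4L)^{-1/2}$ for all $|E|<2$, where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
Call a site $(1,3j-1)$, $1\le j\le\lfloor L/3\rfloor$, \emph{loose} if its three lattice neighbors are vacant. The number $n$ of loose sites is binomial with parameters $\lfloor L/3\rfloor$ and $q^3$. Fix all occupations except those of the loose sites. The number $M$ of occupied loose sites is then binomial with parameters $n$ and $p$.

For $E\ne0$, eliminating these sites adds the potential $\lambda=M/E$ to the end of the input chain. The equation there is
\[
(e^{ik}-E+\lambda)\psi_{-1}+\textstyle\sum'\psi_x=2i\sin k,
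\]
where the sum is over the remaining contacts. All other equations are homogeneous, so the solution is a multiple of the one for $\lambda=0$. If the latter has reflection amplitude $r_0$, then
\[
T(\lambda)=\frac{4(1-|r_0|^2)\sin^2k}{|2i\sin k+\lambda(1+r_0)|^2}.
\]
This either vanishes identically or is a Lorentzian of height at most one and area
\[
2\pi\sin k\,\frac{1-|r_0|^2}{1+\operatorname{Re}r_0}\le4\pi\sin k.
\]
The sum of $T$ over all $M$ is thus at most $1+4\pi|E|\sin k\le1+4\pi$. This also holds at $E=0$, where $M\ge1$ forces $\psi_{-1}=0$ and $T=0$.

By Fourier inversion, each value of $M$ has probability at most
$(2\pi)^{-1}\int_{-\pi}^{\pi}e^{-2npq\sin^2(\alpha/2)}d\alpha$.
The average of the integrand over $n$ is at most $\exp[-\lfloor L/3\rfloor pq^4\sin^2(\alpha/2)]$. Integration gives the bound.
\end{proof}

\subsection{Point contacts at opposite corners}

Theorem~\ref{th:sum} allows a bounded number of exceptional output sites, and the opposite corner transmits perfectly in the ordered lattice. We now determine how dilution destroys this transmission.

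\begin{theorem}\label{th:main}
Let $L\to\infty$ and $qL\to c\in[0,\infty)$. With $F$ as in Eq.~(\ref{eq:F}),
\begin{equation}
P(T_{ab}=1)\to F(c),\qquad P(T_{ab}=0)\to1-F(c).
\end{equation}
Moreover, for every finite $L$ with $qL<1/2$,
\begin{equation}
P(T_{ab}\ne1)\le\frac{6q^2L}{1-2qL}.
\label{eq:sub}
\end{equation}
\end{theorem}

The main step is the following statement, which we prove in Sec.~\ref{sec:prop}.

\begin{proposition}\label{pr}
Let $qL\to c>1/2$, with $a$ and $b$ held both occupied or both vacant. With probability tending to one, at most one sublattice carries a mode that has a source outside $\{a,b\}$.
\end{proposition}

\noindent\emph{Proof of Theorem~\ref{th:main}.}
The sets $V_A,V_B$ here refer to the cluster with $a,b$ occupied. Let $\mathcal C_A$ be the event that $V_A$ connects the labels $0$ and $2$. It fails exactly when some source-free $A$ mode is nonzero at $a$.

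Split the label $1$ into $1^+$ and $1^-$ according to the sign of $v$, and let $\mathcal C_B$ be the event that $V_B$ connects them. The indicator $g$ of the line $v=1$ satisfies
\begin{equation}
\Box g=\delta_a-\delta_b.
\label{eq:g}
\end{equation}
The function $g+\partial f$ is a difference of label values on the split graph, with values $f(1)-1$ and $f(1)$ at $1^+$ and $1^-$. It can therefore be made to vanish on $V_B$ exactly when $\mathcal C_B$ fails. In that case every $A$ mode satisfies
\begin{equation}
\phi(a)-\phi(b)=\sum_{y\in V_B}(g+\partial f)(y)\,\Box\phi(y)=0.
\label{eq:ab}
\end{equation}

By Lemma~\ref{le:T}, $T_{ab}=1$ if both events fail. A connecting path has at most $L$ choices for its first edge and $2L$ for each intermediate edge. Its last edge has at most four choices for $\mathcal C_A$ and two for $\mathcal C_B$. Summing over path lengths proves Eq.~(\ref{eq:sub}).

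Now let $c>1/2$. Put $\beta_A=|V_A|-\rk V_A$, the number of independent cycles of $V_A$, and define $\beta_B$ likewise. By Eq.~(\ref{eq:dim}), the $A$ modes have dimension at least $\nu+\beta_B-|V_A|$. The source-free ones have dimension $\nu+\beta_A-|V_A|$. Thus some $A$ mode has a source if $\beta_B>\beta_A$, and symmetrically for $B$ modes. On the events of Proposition~\ref{pr} we distinguish two cases.

\emph{Case $\beta_A>\beta_B$.} Some $B$ mode has a source, so all $A$ modes have the form $\partial f$ and satisfy $\phi(a)=\phi(b)$. Lemma~\ref{le:T} gives $T_{ab}=0$ on $\mathcal C_A$ and $T_{ab}=1$ otherwise.

\emph{Case $\beta_B>\beta_A+2$.} Some $A$ mode has a source even after $a$ and $b$ are vacated. All $B$ modes of that configuration then have their sources in $\{a,b\}$. Since sources form a divergence-free flow, these modes are $\kappa g+\partial f$ with $\kappa$ constant. On $\mathcal C_B$ we must have $\kappa=0$, and Lemma~\ref{le:T}(a) gives $T_{ab}=0$. Also, no $B$ mode has a source at $a$ without one at $b$. By Eq.~(\ref{eq:dual}), $a$ is free in the original cluster. If $\mathcal C_B$ fails, Eq.~(\ref{eq:ab}) therefore gives $T_{ab}=1$.

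It remains to find the probabilities. Delete the labels $0,1,2,N$, and one more if necessary, so that equally many even and odd labels remain. The two reduced graphs are independent and identically distributed. Apart from parallel edges, they are Erd\H{o}s--R\'enyi graphs with mean degree tending to $2c>1$. With probability tending to one, each has a giant component of $\theta L/2+o(L)$ vertices, where $\theta=1-e^{-2c\theta}>0$, and all its other components have size $O(\ln L)$ \cite{jlr}. Note that $z=e^{-c\theta}$ and $\theta=1-z^2$.

Adding a fixed number of random vacancies changes the law of a reduced graph by $o(1)$ in total variation, because its binomial edge count has diverging variance. Each added edge lies within the giant component with probability $\theta^2+o(1)$, and then creates a cycle. Taking the fixed number large shows that the reduced cycle number $\beta$ satisfies
\[
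P(\beta\le n+M)\le P(\beta<n-M)+o(1)
\]
for every fixed $M$, uniformly in $n$. The difference of the two reduced cycle numbers thus diverges in absolute value, in probability, and its sign is symmetric. The deleted edges change it by an amount that is bounded in probability. Each case therefore has limiting probability $1/2$, and the reduced graphs determine which one occurs up to an event of vanishing probability.

Condition on the reduced graphs. Each of $0,1^+,1^-$ has no edge to the relevant giant component with limiting probability $z$. For the label $2$ this probability is $z^2$. These four events are independent, and other ways of realizing $\mathcal C_A$ or $\mathcal C_B$ have vanishing probability. Hence
\begin{equation}
P(T_{ab}=0)\to\tfrac12(1-z)(1-z^2)+\tfrac12(1-z)^2=1-F(c),
\end{equation}
and $P(T_{ab}=1)\to F(c)$.

Finally, $P(\mathcal C_A)$ and $P(\mathcal C_B)$ increase with $q$, and their limits vanish as $c\downarrow1/2$. For $c\le1/2$ we conclude that $P(T_{ab}=1)\to1=F(c)$. \hfill$\blacksquare$

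\subsection{Only one sublattice carries modes with sources}
\label{sec:prop}

We first show that a mode with a source has of order $L$ sources. We then show that the frozen sites of the two sublattices lie in essentially disjoint regions, and finally that one of these regions is small. Throughout, $qL\to c>1/2$, $L$ is large, and $c_1\in(1/2,c)$ is fixed. Constants may depend on $c$. We write $\Po(\mu)$ for a Poisson variable of mean $\mu$.

\begin{lemma}\label{le:pin}
Let $U$ be a finite-dimensional space of functions whose domain contains a finite set $X$. Let $V$ contain each point of $X$ independently with probability $q\le1/2$. Let $U'$ be the subspace vanishing on $V$, and $Z\subset X$ the common zero set of $U'$. Then
\begin{align}
P(|X\setminus Z|\ge M)&\le P(\Po(qM)\le\dim U),\label{eq:pin1}\\
P(|Z|\le M,\ \dim U'\ge\dim U-|V|+n)&\le P(\Po(2qM)\ge n).\label{eq:pin2}
\end{align}
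\end{lemma}

\begin{proof}
Select the points at independent exponential times with rate $-\ln(1-q)\in[q,2q]$, up to time one. A point outside the current zero set lowers the dimension by one, and a point inside does not. The zero set only grows. On the first event, selections that lower the dimension have rate at least $qM$ throughout, and there are at most $\dim U$ of them. On the second, the other selections have rate at most $2qM$ throughout, and there are at least $n$ of them. A time change to a Poisson process gives both bounds.
\end{proof}

\begin{lemma}\label{le:few}
For every $\epsilon>0$ there is an $\eta>0$ such that, with probability at least $1-\epsilon$, no mode has between $1$ and $\eta L$ sources outside $\{a,b\}$.
\end{lemma}

\begin{proof}
Fix the sublattice of the mode. Let $S$ be a candidate set of sources outside $\{a,b\}$, touching $n$ ordinary labels. It is vacant with probability $q^{|S|}$. By the flow condition, each of these labels has degree at least two in $S$, so $n\le|S|\le\eta L$. Sets with $n=0$ contribute $O(q)$. We will choose a small $\rho$, then a large integer $w$, and then a small $\eta$.

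\emph{Splitting the vacancies.} Write the vacancies on the sublattice of the mode as $V'\cup V''$. These are independent sets of densities $q'$ and $q''$, with $q'L\to c_1$ and $q''L\to c-c_1$. Let $\Gamma$ be the largest component of $V'$ on the ordinary labels. Then $|\Gamma|/L\to\gamma>0$ in probability, and given its size $\Gamma$ is uniformly distributed.

Call a label $\ell$ \emph{poor} if $[\ell-w,\ell)$ or $(\ell,\ell+w]$ contains fewer than $\gamma w/2$ members of $\Gamma$. By the Chebyshev and Markov inequalities, at most $w^{-1/2}L$ labels are poor, except with probability $O(w^{-1/2})+o(1)$. With probability $1-o(1)$, every interval of length $\rho L$ in $[0,N]$ contains at least $\gamma\rho L/2$ members of $\Gamma$. Fix $V'$ with both properties.

\emph{Counting source sets.} The \emph{shape} of $S$ is obtained by replacing its ordinary labels with the numbers $1,\dots,n$, keeping the special labels and the two signs on each edge. Each $S$ arises in $n!$ ways from a shape and an assignment of labels. By Hall's theorem, every numbered vertex can be given an incident edge of its own. That edge has at most $16n$ choices, and there are at most $32n^2$ possible edges altogether. For $n\le\eta L$ this gives
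\begin{equation}
\frac{L^n}{n!}\sum_{\rm shapes}q^{|S|}\eta^{\,n-|S|}\le\frac{L^n}{n!}(16nq)^n(1+q/\eta)^{32n^2}\le C^n,
\label{eq:count}
\end{equation}
with $C$ independent of $\eta$. Sets with $|S|>21n/20$ thus contribute at most $C^n\eta^{n/20}$.

In any other shape, call a numbered vertex \emph{plain} if it and its neighbors are numbered vertices of degree two. The degrees in excess of two, plus the degrees of the special labels, sum to at most $n/10$. Each unit of this sum accounts for at most four vertices that are not plain. Hence at least $n/2$ vertices are plain.

Draw distinct labels for the numbered vertices uniformly, one at a time. Call a draw \emph{bad} if the label is poor, lies within $2w$ of an earlier label, or lies within $4\rho L$ of $0$ or $N$. Call it bad also if it lies within $4\rho L$ of the label of an earlier vertex that shares with it the closed neighborhood of a plain vertex. There are at most four such vertices. The conditional probability of a bad draw is therefore at most $\epsilon_0=O(\rho+w^{-1/2}+w\eta)$.

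A plain vertex is \emph{good} if its closed neighborhood has no bad draw and no other drawn label is within $2w$ of its own. A bad draw spoils at most three plain vertices through the first condition and two more through the second. So there are at least $n/4$ good vertices, except with probability $2^n\epsilon_0^{n/20}$.

\emph{Good vertices force a large support.} Fix $S$ with at least $n/4$ good vertices, and let $X$ be the set of sites with both labels in $\Gamma$. For each good label $\ell$, choose a site $y\in S$ carrying it. Take the box centered at $y$ with half-width $w$ in the coordinate, $u$ or $v$, that determines $\ell$, and half-width $\rho L$ in the other.

The distance from $y$ to the exterior is $(s-d)/2>2\rho L$, so the box lies in $\Lambda$. It meets neither $v=0$ nor $u=N$, so its sites are determined by their labels. Any source in the box would have the same labels as $y$, by the separation of the labels. Thus $y$ is the only source in it.

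The box contains at least $\gamma^2\rho wL/4$ rectangles around $y$ with pairwise disjoint corners in $X$. By Eq.~(\ref{eq:rect}), the mode is nonzero at a corner of each. A site lies in at most two boxes, since one of its labels must be within $w$ of the good label. The mode is therefore nonzero on at least $M=\gamma^2\rho wnL/32$ sites of $X$.

Let $U$ consist of the restrictions to $X$ of all functions that vanish on $V'$ and have their sources in $S\cup\{a,b\}$. A source-free function vanishing on $V'$ also vanishes on $X$, so $\dim U\le|S|+2\le4n$. Apply Eq.~(\ref{eq:pin1}) to $V''$, which is independent of $V'$ and of the event that $S$ is vacant. The mode exists with conditional probability at most
\[
P(\Po(q''M)\le4n)\le16^ne^{-q''M/2}.
\]

Combining these bounds with Eq.~(\ref{eq:count}), the total probability is at most
\[
o(1)+O(w^{-1/2})+\sum_{n\ge1}C^n\left[\eta^{n/20}+2^n\epsilon_0^{n/20}+16^ne^{-c_2\rho wn}\right],
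\]
where $c_2>0$ depends only on $c$ and $c_1$. The stated order of choices makes this arbitrarily small.
\end{proof}

\begin{lemma}\label{le:seg}
For every $\epsilon>0$ there is a deterministic family $\mathcal D$ of at most $e^{\epsilon L}$ subsets of $\Lambda\setminus\{a,b\}$, each with $o(L^2)$ boundary sites, with the following property. With probability at least $1-\epsilon$, there is a $D\in\mathcal D$ such that the frozen sites in $(A\cap D)\cup(B\setminus D)$ number at most $\epsilon L^2$, and at most $\epsilon L$ of them are vacant.
\end{lemma}

\begin{proof}
Fix large integers $m$ and $K$. For $1\le j\le J=\lfloor(\ln L)^{1/3}\rfloor$, put
\[
w_j=\lceil\ln L\rceil^j,\qquad h_j=\lfloor K/(qm^2w_j)\rfloor.
\]
Partition the $(u,v)$ plane into \emph{cells} of size $2mw_j\times2mh_j$, and divide each cell into $m\times m$ equal \emph{tiles}. Keep the cells contained in $\Lambda\setminus\{a,b\}$. They cover all but $o(L^2)$ sites, and each cell $Q$ has $q|Q|\to2K$.

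\emph{Choosing the aspect ratio.} Two cells with different $j$ share $O(1/(q\ln L))$ sites. Equation~(\ref{eq:sum}), whose proof also applies with the corners held fixed, then bounds the sum of $\pi(x,y)^2$ over all the cells containing $x$ by $1/q$. For some $j$ we thus have $\sum_Q\sum_{x,y\in Q}\pi(x,y)^2\le L^2/(qJ)$. Fix this $j$ and drop the index. There are $O(L^2/q)$ terms, so the Cauchy--Schwarz inequality gives
\begin{equation}
\Sigma:=\sum_Q\sum_{x,y\in Q}\pi(x,y)=o(L^2/q).
\label{eq:Sigma}
\end{equation}

Let $\omega^Q$ be the configuration with all sites of $Q$ made occupied. Raise the dilution within $Q$ continuously from $0$ to $q$. Every intermediate law has density at most $p^{-|Q|}=O(1)$ relative to the original law. The status of $x\in Q$ changes only when a pivotal site is vacated. It therefore differs from its status in $\omega^Q$ with probability at most $qp^{-|Q|}\sum_{y\in Q}\pi(x,y)$. By Eq.~(\ref{eq:Sigma}), the expected number of such sites in all cells is $o(L^2)$. We may thus count the frozen sites of $Q$ in $\omega^Q$.

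\emph{Frozen sites of a filled cell.} In $\omega^Q$, if three corners of a rectangle in $A\cap Q$ are frozen, so is the fourth, by Eq.~(\ref{eq:rect}). The frozen part of $A\cap Q$ is hence a union of products $I_\alpha\times I'_\alpha$ in $(u,v)$, with the $I_\alpha$ pairwise disjoint and the $I'_\alpha$ pairwise disjoint.

Call a tile \emph{shielded} if, for some $\alpha$, the set $I_\alpha$ has at least $w$ elements on each side of the tile and $I'_\alpha$ has at least $h$ on each side. For each $\alpha$, at most $4w$ elements of $I_\alpha$ lie in tile columns failing the first condition. At most $4h$ elements of $I'_\alpha$ lie in rows failing the second. The number of frozen $A$ sites in unshielded tiles is therefore at most
\[
\sum_\alpha\left(4w|I'_\alpha|+4h|I_\alpha|\right)\le 8mwh=\frac8m|A\cap Q|.
\]

Suppose instead that $y\in B$ is frozen in $\omega^Q$ and lies in a shielded tile. It is enclosed by $wh$ rectangles with pairwise disjoint frozen corners. By Eqs.~(\ref{eq:dual}) and (\ref{eq:rect}), vacating $y$ frees a corner of each. Thus $y$ is pivotal in $\omega^Q$ for at least $wh$ sites of $Q$. The expected number of such $y$ in all cells is at most $p^{-|Q|}\Sigma/(wh)=o(L^2)$.

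Let $D$ be the union of the unshielded tiles. The expected number of frozen sites in $(A\cap D)\cup(B\setminus D)$ is at most $4L^2/m+o(L^2)$. Neither the status of a site nor its membership in $D$ depends on its own occupation. The expected number of vacant ones is therefore $q$ times the expected total, apart from the two corners. For large $m$, Markov's inequality gives both claimed bounds.

Finally, let $\mathcal D$ consist of all unions of tiles. There are at most $cm^2L/K$ tiles, so $|\mathcal D|\le e^{\epsilon L}$ for large $K$. The boundary condition holds uniformly because $w,h\to\infty$.
\end{proof}

\noindent\emph{Proof of Proposition~\ref{pr}.}
Apply Lemma~\ref{le:seg} with a small $\epsilon$. For each fixed $D\in\mathcal D$, define
\begin{equation}
\Delta(D)=\bigl\langle\rk(V_A\cap D)+\rk(V_A\setminus D)-\rk V_A\bigr\rangle.
\end{equation}
We bound $\Delta$ from above for the set supplied by Lemma~\ref{le:seg}, and from below for every set.

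\emph{Concentration.} The size and rank of each of the sets $V_A$, $V_A\cap D$, $V_A\setminus D$ and $V_B\cap D$ change by at most one when one site changes. Bernstein's inequality for martingales \cite{freedman} bounds the probability of a deviation $\tau$ from the mean by $2\exp[-\tau^2/(2qL^2+2\tau)]$. With probability $1-o(1)$, all these deviations are therefore $O(\sqrt\epsilon L)$, simultaneously for all $D\in\mathcal D$.

The shift $(d,s)\mapsto(d+1,s+1)$, with the signs retained, is a graph isomorphism from $A$ to $B$ apart from $O(L)$ sites. It moves each site by one lattice spacing. Since $D$ has $o(L^2)$ boundary sites, the mean sizes of $V_A\cap D$ and $V_B\cap D$ agree up to $o(L)$, and so do their mean ranks.

\emph{Upper bound.} Fix $D$, and condition on $V_B$ and $V_A\setminus D$. For $S\subset V_B$ with $|S|\le\epsilon L$, let $U$ be the functions on $A$ that vanish on $V_A\setminus D$ and have their sources in $(V_B\cap D)\cup S$. The vanishing conditions already have rank $\rk(V_A\setminus D)$ on the source-free functions. Equation~(\ref{eq:dim}) thus gives
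\begin{equation}
\dim U\le\nu+|V_B\cap D|-\rk(V_B\cap D)-\rk(V_A\setminus D)+\epsilon L.
\label{eq:U}
\end{equation}
Use Eq.~(\ref{eq:pin2}) with $X=A\cap D$, $M=2\epsilon L^2$ and $n=\sqrt\epsilon L$. For small $\epsilon$ its right side is at most $e^{-\sqrt\epsilon L}$. We may assume $|V_A|,|V_B|\le cL$, so there are $\exp[O(\epsilon\ln(1/\epsilon))L]$ choices of $D$ and $S$. With probability $1-o(1)$, the event in Eq.~(\ref{eq:pin2}) occurs for none of them.

Now take $D$ from Lemma~\ref{le:seg}, and let $S$ be the frozen vacancies in $B\setminus D$. By Eq.~(\ref{eq:dual}), $U'$ is exactly the space of $A$ modes. Its zero set in $A\cap D$ consists of frozen or vacant sites, so $|Z|\le M$. It follows that
\[
\nu-\rk V_A\le\dim U'\le\dim U-|V_A\cap D|+\sqrt\epsilon L.
\]
With Eq.~(\ref{eq:U}) and the concentration estimates, this yields
\begin{equation}
\Delta(D)=O(\sqrt\epsilon L).
\label{eq:up}
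\end{equation}

\emph{Lower bound.} Keep $D$ fixed and vary the dilution $q'$ from $0$ to $q$. The corners affect $\Delta$ only by $O(1)$. The derivative of $\Delta$ is a sum over $x\in A$ of the probability of the following event: the other vacancies connect the labels of $x$, but those in the same part as $x$, either $D$ or its complement, do not.

Call two sites \emph{discordant} if they share a label and lie in different parts. For $x\in A\cap D$ and $x'\in A\setminus D$, choose a site joining a label of $x$ to a different label of $x'$. It is discordant with $x$ or with $x'$. Each discordant pair arises $O(L)$ times in this way, so the number of such pairs is at least a constant times $|A\cap D|\,|A\setminus D|/L$. Discard the $O(L^2)$ pairs that are parallel or involve a special label.

Let $x=\{\ell,\ell_1\}$ and $x'=\{\ell,\ell_2\}$ be a remaining pair. Suppose that $x'$ is the only vacancy at $\ell$ other than possibly $x$, and that $\ell_1$ and $\ell_2$ are connected without using $\ell$. Then the event for $x$ occurs. For $c_1/L\le q'\le q$, the giant component makes the probability of this situation at least a constant times $1/L$. For given $x$, each configuration is counted at most twice. Integrating over $q'$ gives
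\begin{equation}
\Delta(D)\ge c_3\,|D|\,|\Lambda\setminus D|/L^3-o(L),
\label{eq:low}
\end{equation}
with $c_3>0$ independent of $\epsilon$.

Equations~(\ref{eq:up}) and (\ref{eq:low}) show that $D$ or its complement has $O(\sqrt\epsilon L^2)$ sites. By Lemma~\ref{le:seg} and concentration, one sublattice then has only $O(\sqrt\epsilon L)$ frozen vacancies. All sources lie at frozen vacancies, by Eq.~(\ref{eq:dual}). Choose $\eta$ from Lemma~\ref{le:few} for any prescribed error probability, and then take $\epsilon$ so small that this number is below $\eta L$. The modes on the other sublattice have no source outside $\{a,b\}$. Both error probabilities can be made arbitrarily small. \hfill$\blacksquare$

\section{SUMMARY AND CONCLUSIONS}

At the middle of the band, each vacancy links two billiard orbits of the square. The transmission between opposite corners stays at one until these links form a giant component, at $qL=1/2$. Beyond this point each sample selects one sublattice, with equal probabilities, and the mean transmission follows Eq.~(\ref{eq:F}). Expanding that formula gives
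\[
1-F(c)\simeq6\left(c-\tfrac12\right)^2\quad(c\downarrow\tfrac12),\qquad F(c)\simeq\tfrac32e^{-c}\quad(c\to\infty).
\]

The size-independent transmission reported in Ref.~\cite{cuansing} lies within the plateau. For $p=0.99$ and $L\le30$, Eq.~(\ref{eq:sub}) gives $\langle T_{ab}\rangle\ge0.955$, while the threshold corresponds to $L=50$. For every sufficiently low dilution, the mean transmission falls below any prescribed value at a size of order $1/q$. The tail of $F$ is also consistent with the fits of Ref.~\cite{islam} at $E=0.001$. Their exponential decay rates for $q=0.02$, $0.03$, $0.05$ and $0.06$ equal $q$ to the quoted precision.

At every fixed dilution, busbars give total reflection in the limit of large clusters, with no exception at resonances or at the band center. For point contacts at $E=0$, only a bounded number of output sites can have mean transmission above a given level.

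Two questions remain open. We have not proved that the transmission between the opposite corners themselves vanishes when $L\to\infty$ at fixed $p$, since Theorem~\ref{th:main} keeps $qL$ bounded. We have also not treated point contacts at $E\ne0$, where Refs.~\cite{islam,dillon} report a residual transmission.

\begin{thebibliography}{99}
\bibitem{degennes} P. G. de Gennes, P. Lafore, and J. Millot, J. Phys. Chem. Solids \textbf{11}, 105 (1959).
\bibitem{kirkpatrick} S. Kirkpatrick and T. P. Eggarter, Phys. Rev. B \textbf{6}, 3598 (1972).
\bibitem{abrahams} E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. \textbf{42}, 673 (1979).
\bibitem{cuansing} E. Cuansing and H. Nakanishi, arXiv:cond-mat/0604524 (2006).
\bibitem{islam} M. F. Islam and H. Nakanishi, Phys. Rev. E \textbf{77}, 061109 (2008); arXiv:0709.4085.
\bibitem{dillon} B. S. Dillon and H. Nakanishi, arXiv:1310.4224 (2013).
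\bibitem{travenec} I. Trav\v{e}nec, arXiv:cond-mat/0607818 (2006).
\bibitem{chiappe} G. Chiappe {\it et al.}, arXiv:cond-mat/0310050 (2003).
\bibitem{bhola} R. Bhola, S. Biswas, M. M. Islam, and K. Damle, Phys. Rev. X \textbf{12}, 021058 (2022).
\bibitem{openai} OpenAI, \emph{Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder}, preprint, github.com/openai/math (2026).
\bibitem{becker} S. Becker and I. Oltman, arXiv:2609.38017 (2026).
\bibitem{fowler} P. W. Fowler {\it et al.}, J. Chem. Phys. \textbf{131}, 244110 (2009).
\bibitem{tomei} C. Tomei and T. Vieira, arXiv:math/0201211 (2002).
\bibitem{rank} A. Coja-Oghlan, A. A. Erg\"ur, P. Gao, S. Hetterich, and M. Rolvien, arXiv:1906.05757 (2019).
\bibitem{parity} A. Coja-Oghlan, O. Cooley, M. Kang, J. Lee, and J. B. Ravelomanana, arXiv:2107.06123 (2021).
\bibitem{odonnell} R. O'Donnell, \emph{Analysis of Boolean Functions} (Cambridge University Press, 2014).
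\bibitem{daboul} D. Daboul, I. Chang, and A. Aharony, Eur. Phys. J. B \textbf{16}, 303 (2000).
\bibitem{jlr} S. Janson, T. {\L}uczak, and A. Ruci\'nski, \emph{Random Graphs} (Wiley, New York, 2000), Theorem 5.4.
\bibitem{freedman} D. A. Freedman, Ann. Probab. \textbf{3}, 100 (1975).
\end{thebibliography}

\end{document}
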